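\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\opt}{\mbox{\textsc{opt}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{A short unified approximation scheme for scheduling\\ on a stochastic number of machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jobs are to be packed into $m$ bags. A number of identical machines is then drawn from a known distribution, and the bags are scheduled on these machines without being opened. Epstein and Levin gave three efficient polynomial time approximation schemes (EPTAS's) for this model, for the expected makespan, the expected minimum load, and the expected $\ell_\pp$ norm of the loads. We prove all three results with one short argument. A greedy schedule supplies a unit of size for which a constant additive error per machine is affordable. The divergence of the harmonic series then supplies a single integer that controls the treatment of large jobs, the rounding, and the choice of scenarios.
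\end{abstract}

\noindent{Keywords: Approximation schemes; Stochastic scheduling; Identical machines; Load balancing.}

\section{Introduction}

We consider a scheduling model of Buchem et al.\ \cite{BEKSW} in which jobs must be bundled before the number of machines is known. An instance has $n$ jobs of rational sizes $p_j>0$, an integer $m$, and rational probabilities $q_1,\ldots,q_m$ with sum $1$. A solution partitions the jobs into $m$ {\em bags} and, for each $k\leq m$, assigns the bags to $k$ identical machines. The case of $k$ machines is called {\em scenario $k$}, and it occurs with probability $q_k$. The size $p(A)$ of a bag $A$ is the total size of its jobs, and the {\em load} of a machine is the total size of its bags. Parts of a partition may be empty.

There are three problems. In the {\em makespan problem} we minimize the expectation of the largest load. In the {\em Santa Claus problem} we maximize the expectation of the smallest load. In the {\em $\ell_\pp$ problem} we minimize the expected $\ell_\pp$ norm of the load vector, for a fixed $\pp>1$. We assume that powers with exponents $\pp$ and $1/\pp$ can be approximated in polynomial time, as is true for every rational $\pp$. An EPTAS is an algorithm that, given $\eps>0$, finds a solution within a factor of $1+\eps$ of the optimum in time $f(\eps)$ times a polynomial in the input length, where $f$ is computable.

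\paragraph{An overview of the result.}
We give a new proof of the theorem of Epstein and Levin \cite{EL} that each of the three problems has an EPTAS (Theorem \ref{main}). The proof treats the three objectives together.

We first scale the instance so that it suffices to lose $O(1)$ per machine, on average over suitably weighted scenarios. We then compute an integer $N$, bounded in terms of $\eps$, and set aside scenarios of total weight at most $1/N$. In the other scenarios we may assume that every machine either holds a single job or has load $O(N)$. A loss of $O(N)$ on scenarios of weight $1/N$ is affordable, and we use this fact twice. It pays for the scenarios that were set aside, and it allows us to keep only $N+2$ of the others. What remains is an integer program of constant dimension.

The schemes of \cite{EL} for the Santa Claus and $\ell_\pp$ problems guess a scale, a gap between scales, and the scenarios on the two sides of the gap. None of these guesses is needed here. We also need no separate rounding of bag sizes and no coefficient reduction for the integer program. The only quantities that we enumerate are at most $N+2$ integers of absolute value at most $5N$.

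\paragraph{Related work.}
Stein and Zhong \cite{SZ} introduced scheduling with bags, comparing the bags in the worst scenario with a schedule that may separate all jobs. That model was extended to machine speeds in \cite{Eberle} and to total completion time in \cite{BMW}. For the stochastic model, Buchem et al.\ \cite{BEKSW} gave polynomial time approximation schemes for the makespan and Santa Claus problems. The closest work is \cite{EL}, which contains the only proof of Theorem \ref{main} that we know of.

Several of our ingredients come from \cite{EL}: merging small jobs and small bags, isolating huge jobs by an exchange argument, and an integer program with one level for bags and one for machines. So does the selection of scenarios by quantiles, which adapts the linear grouping of \cite{FL}. The treatment of small bags as a divisible volume appears in \cite{BEKSW}. Lemma \ref{threshold} is a variant of the shifting technique \cite{HM}, other forms of which are used in both \cite{BEKSW} and \cite{EL}. Lemmas \ref{balanced} and \ref{replace} are standard facts about identical machines (compare \cite{Graham,AAWY}), and greedily built bags are familiar from \cite{SZ,Eberle}. Our contribution is the common additive scale, the single threshold, and the resulting joint analysis.

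We use two published results without proof.
\begin{enumerate}
\item[(F1)] For each of the three objectives, the deterministic problem of assigning given items to a given number of identical machines has an EPTAS \cite{AAWY} (see also \cite{HS,Woeginger}). We use this only to schedule bags that have already been formed.
\item[(F2)] Let $M$ be an $r\times d$ integer matrix with entries of absolute value at most $\Delta$, and let $b$ be an integer vector. In time $O(r\Delta)^r\cdot\|b\|_1\cdot d$ one can find a non-negative integer solution of $Mx=b$, or decide that there is none \cite{EW}.
\end{enumerate}

\section{An EPTAS for the three problems}

Let $1/\eps$ be an integer. It is enough to obtain the ratio $1+O(\eps)$. If $n\leq m$, then it is optimal to put every job into a separate bag, and (F1) completes the solution. We therefore assume that $n>m$.

\subsection{Preliminaries}

\paragraph{A common cost function.}
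For a load vector $W$ let $c(W)=\|W\|_\pp$, where $\pp=\infty$ for the makespan. We call these the {\em norm objectives}. For the Santa Claus problem let $c(W)=-\min_i W_i$, so that the cost is always minimized. For a partition $\B$ into $m$ bags, let $V_k(\B)$ be the least cost of a schedule of its bags on $k$ machines, and let $V(\B)=\sum_k q_kV_k(\B)$. Fix a partition $\OO$ that minimizes $V$. The optimal value of the problem is $\opt=|V(\OO)|$.

Let $w_k=1$ for the makespan and Santa Claus problems. For finite $\pp$, choose rationals $w_1\leq\cdots\leq w_m$ with $k^{1/\pp}\leq w_k\leq 2k^{1/\pp}$, such as $w_k=\lceil k^{1/\pp}\rceil$. The cost has the following properties.
\begin{enumerate}
\item[(C1)] If a vector has at most $k$ entries and each changes by at most $\delta$, then its cost changes by at most $\delta w_k$.
\item[(C2)] If $0\leq z\leq W_i-W_{i'}$, then moving an amount $z$ from $W_i$ to $W_{i'}$ does not increase the cost. Indeed, $c$ is convex and symmetric, and the new vector is a convex combination of $W$ and a permutation of $W$. If $0<z<W_i-W_{i'}$, the move also strictly decreases the sum of squares of the entries.
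\item[(C3)] For a fixed vector $H$, the concatenation $(H,W)$ has cost $g(c(W))$, where $g$ is non-decreasing and $1$-Lipschitz. Namely, $g(x)=(\|H\|_\pp^\pp+x^\pp)^{1/\pp}$ on $x\geq0$ for finite $\pp$, and $g(x)=\max\{c(H),x\}$ for the other two objectives. If $H$ is empty, then $g(x)=x$.
\end{enumerate}

\paragraph{Two facts on assignments.}
We will assign jobs to bags, jobs to machines, and bags to machines, so we speak generally of {\em items} and {\em parts}. An assignment whose smallest part has size $\lambda$ is {\em balanced} if deleting any one item leaves its part with size at most $\lambda$. The rule LPT \cite{Graham} takes the items in non-increasing order of size and adds each to a currently smallest part.

\begin{lemma}\label{balanced}
For any items and any number of parts, LPT gives a balanced assignment, and some assignment of minimum cost is balanced. In a balanced assignment whose smallest part has size $\lambda$, every part with two or more items has size at most $2\lambda$.
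\end{lemma}
\begin{proof}
Under LPT, the last item of a part is a smallest item of that part, and the part had size at most $\lambda$ before receiving it. This proves the first claim. Among the assignments of minimum cost, take one with the least sum of squared part sizes, and put the items of size zero into a smallest part. If an item violated the balance condition, moving it to a smallest part would contradict this choice by (C2). Finally, if a part of size $s$ has two items of sizes $z$ and $z'$, then $s\leq(s-z)+(s-z')\leq2\lambda$.
\end{proof}

\begin{lemma}\label{replace}
Suppose that some items of an assignment are replaced by new items of the same total size, each of size at most $\gamma$. The new items can be assigned so that the size of every part changes by at most $\gamma$.
\end{lemma}
\begin{proof}
Items of size zero can go anywhere. Lay the other new items end to end on a segment. Cut the segment into half-open intervals, one for each part, whose lengths are the amounts that the parts have lost. Give each item to the part whose interval contains its left end. The part with interval $[a,b)$ receives the items filling $[a',b')$, where $a'$ and $b'$ are the first item boundaries at or after $a$ and $b$. Both $a'-a$ and $b'-b$ lie in $[0,\gamma]$, so $b'-a'$ is within $\gamma$ of $b-a$.
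\end{proof}

\begin{corollary}\label{smallbags}
Suppose that every bag of $\B$ with two or more jobs has size at most $\gamma$. If $W$ is the load vector of any assignment of the jobs to $k$ machines, then $V_k(\B)\leq c(W)+\gamma w_k$.
\end{corollary}
\begin{proof}
Replace the jobs that are not alone in their bags by those bags, and apply Lemma \ref{replace} and (C1).
\end{proof}

\subsection{Preprocessing steps}

\paragraph{Choosing the unit of size.}
For each $k\leq m$, apply LPT to the jobs with $k$ parts. Let $\lambda_k>0$ be the size of the smallest part, and let $L_k=2\lambda_k$.

\begin{lemma}\label{levels}
Every partition of the jobs into $k$ or more parts has a part of size at most $L_k$. Moreover, $\sum_k q_kw_kL_k\leq 6\cdot\opt$.
\end{lemma}
\begin{proof}
Suppose that $a$ of the $k$ parts made by LPT are larger than $L_k$. Then $a<k$, and each of these parts is a single job by Lemma \ref{balanced}. The remaining jobs have total size at most $(k-a)L_k$. In a partition into $k$ or more parts, at least $k-a$ parts contain none of the $a$ single jobs, and one of these parts has size at most $L_k$.

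For a norm objective, the average load on $k$ machines is at least $\lambda_k$, so $V_k(\OO)\geq k^{1/\pp}\lambda_k\geq w_kL_k/4$. For the Santa Claus problem, let $\B$ be the LPT partition into $m$ bags. Giving every machine at least one bag shows that $-V_k(\B)\geq\lambda_m$. Corollary \ref{smallbags} with $\gamma=2\lambda_m$ gives $-V_k(\B)\geq\lambda_k-2\lambda_m$. Adding twice the first inequality to the second yields $-V_k(\B)\geq\lambda_k/3=L_k/6$. The claim follows since $\opt\geq-V(\B)$.
\end{proof}

Let $Q=\sum_kq_kw_k$, and call $\mu_k=q_kw_k/Q$ the {\em weight} of scenario $k$. The weights sum to $1$. We multiply all sizes by a common factor so that $\sum_k\mu_kL_k=1/\eps$. By Lemma \ref{levels},
\begin{equation}\label{unit}
Q\leq6\eps\cdot\opt .
\end{equation}
Thus it suffices to find a partition whose expected cost is at most $V(\OO)+O(Q)$.

\paragraph{Choosing the threshold.}
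The next lemma provides the one parameter of the scheme.

\begin{lemma}\label{threshold}
There is an integer $N$ with $16<N\leq16\cdot4^{1/\eps}$ such that the scenarios with $L_k>N$ have total weight at most $1/N$.
\end{lemma}
\begin{proof}
Let $u_N$ be this total weight. Fewer than $L_k$ positive integers lie below $L_k$, so $\sum_{N\geq1}u_N\leq\sum_k\mu_kL_k=1/\eps$. The stated range consists of $2/\eps$ blocks of the form $(2^i,2^{i+1}]$, and the sum of $1/N$ over each block is at least $1/2$. Hence $u_N>1/N$ cannot hold throughout the range.
\end{proof}

We find such an $N$ by testing the values in turn. Let $k_0$ be the least $k$ with $L_k\leq N$, which exists because $1/N<1$. The scenarios $k<k_0$ have total weight at most $1/N$, and by Lemma \ref{levels},
\begin{equation}\label{smallpart}
\mbox{every partition of the jobs into $k_0$ or more parts has a part of size at most $N$.}
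\end{equation}

\paragraph{Removing the huge jobs.}
A job is {\em huge} if its size exceeds $4N$. Let $h$ be the number of huge jobs, so that $h<k_0$ by (\ref{smallpart}). Let $g$ be the function of (C3) for the vector of their sizes.

A {\em reduced partition} $\B$ is a partition of the non-huge jobs into $m-h$ bags. Adding one bag for each huge job gives a partition $\B^+$ of all jobs. For $k\geq k_0$, let $v_k(\B)$ be the least cost of a schedule of $\B$ on $k-h$ machines. Since each huge job can be given a machine of its own,
\begin{equation}\label{lift}
V_k(\B^+)\leq g(v_k(\B)).
\end{equation}

\begin{lemma}\label{huge}
There is a reduced partition $\R$ such that, for every $k\geq k_0$, we have $g(v_k(\R))\leq V_k(\OO)$, and $v_k(\R)$ is attained by a schedule $\sigma_k$ with all loads at most $4N$.
\end{lemma}
\begin{proof}
Consider the partitions $\A$ of all jobs into $m$ bags that satisfy $V_k(\A)\leq V_k(\OO)$ for all $k\geq k_0$. Choose one with the least sum of squared bag sizes. For each $k\geq k_0$, fix a balanced schedule attaining $V_k(\A)$. Its smallest load is at most $N$ by (\ref{smallpart}).

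We claim that $p(A)-p_j\leq2N$ for every bag $A$ and every job $j\in A$. Suppose that this fails for $A$ and $j$. By (\ref{smallpart}) there is a bag $A'$ with $p(A')\leq N$. In each of the fixed schedules, the machine of $A'$ has load at most $N+p(A')\leq2N$ by balance, while the machine of $A$ has load above $2N+p_j$. By (C2), moving $j$ from $A$ to $A'$ increases the cost of none of these schedules. It strictly decreases the sum of squared bag sizes, contrary to the choice of $\A$.

By the claim, applied to two different jobs, a bag with two or more jobs has size at most $4N$. So every huge job is alone in its bag, and the other bags form a reduced partition $\R$ with bag sizes at most $4N$. By balance, the bag of a huge job is also alone on its machine in each fixed schedule. If $W$ is the load vector of the other $k-h$ machines, then
\[
g(v_k(\R))\leq g(c(W))=V_k(\A)\leq V_k(\OO).
\]

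Finally, let $\sigma_k$ be a balanced schedule attaining $v_k(\R)$. Together with the huge jobs it partitions all jobs into $k$ parts, so its smallest load is at most $N$ by (\ref{smallpart}). A machine of $\sigma_k$ therefore has load at most $2N$ or holds a single bag.
\end{proof}

\subsection{Rounding and the integer program}

\paragraph{Rounding the jobs.}
To {\em merge below $\gamma$} means to unite two items smaller than $\gamma$ for as long as two such items exist. This replaces the items smaller than $\gamma$ by items smaller than $2\gamma$, and it leaves at most one item smaller than $\gamma$.

The algorithm merges the non-huge jobs below $1/N$. We call all the resulting items {\em pieces}, whether or not they were merged. It then rounds the size of every piece up to a multiple of $1/N^2$. A set of pieces of true size at most $5N$ has at most $5N^2+1$ members. Consequently,
\begin{equation}\label{rounding}
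\mbox{rounding adds at most $6$ to the size of a set of pieces of true size at most $5N$.}
\end{equation}

\begin{lemma}\label{pieces}
There is a partition of the pieces into $m-h$ bags that has, for every $k\geq k_0$, a schedule on $k-h$ machines whose rounded loads are within $17$ of the loads of $\sigma_k$. In particular, these rounded loads are at most $5N$.
\end{lemma}
\begin{proof}
Merge the bags of $\R$ below $1$, and update each $\sigma_k$ by Lemma \ref{replace}. Every load changes by at most $2$. All bags but at most one now have size at least $1$, so a machine holds at most $4N+3$ bags.

Next replace the jobs smaller than $1/N$ by the pieces made from them, using Lemma \ref{replace} with the bags as the parts. The bags stay on their machines. Every bag size changes by at most $2/N$, so every load changes by at most $(4N+3)\cdot2/N<9$.

The true loads are now at most $4N+11\leq5N$, and rounding adds at most $6$ by (\ref{rounding}). The total change is at most $17\leq N$. If fewer than $m-h$ bags remain, add empty ones.
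\end{proof}

\paragraph{Selecting the scenarios.}
Let $K$ consist of $k_0$, of $m$, and of every $k>k_0$ for which
\[
\lfloor N(\mu_1+\cdots+\mu_k)\rfloor>\lfloor N(\mu_1+\cdots+\mu_{k-1})\rfloor .
\]
Then $|K|\leq N+2$, and the scenarios strictly between two consecutive members of $K$ have total weight below $1/N$.

\paragraph{The integer program.}
Let $D$ be the set of positive multiples of $1/N^2$ that are at most $5N$. For $s\in D$, let $n_s$ be the number of pieces of rounded size $s$. A {\em pattern} $\pi$ is a possibly empty multiset of elements of $D$ whose sum $|\pi|$ is at most $5N$. We write $\pi_s$ for the multiplicity of $s$ in $\pi$.

The variable $y_\pi$ counts the bags whose pieces have the rounded sizes listed in $\pi$. For $k\in K$, the variable $x_{k,\pi}$ counts the machines of scenario $k$ whose non-empty bags have the rounded sizes listed in $\pi$. All variables are non-negative integers, subject to
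\begin{align*}
\sum_\pi y_\pi&=m-h, & \sum_\pi\pi_s\,y_\pi&=n_s &&(s\in D),\\
\sum_\pi x_{k,\pi}&=k-h, & \sum_\pi\pi_s\,x_{k,\pi}&=\sum_{\pi:\,|\pi|=s}y_\pi &&(k\in K,\ s\in D).
\end{align*}
A solution describes a partition of the pieces into $m-h$ bags and, for each $k\in K$, a schedule of these bags on $k-h$ machines with rounded loads at most $5N$. Conversely, every such partition with such schedules gives a solution.

For each $k\in K$ we choose an integer {\em target} $t_k$, from $[0,5N]$ for a norm objective and from $[-5N,0]$ for the Santa Claus problem. We require the rounded loads of scenario $k$ to have cost at most $t_kw_k$. For the makespan we do this by deleting the variables $x_{k,\pi}$ with $|\pi|>t_k$, and for the Santa Claus problem by deleting those with $|\pi|<-t_k$. For finite $\pp$ we add the inequality
\[
\sum_\pi|\pi|^\pp\,x_{k,\pi}\leq(t_kw_k)^\pp .
\]
To make it rational, round its coefficients down and its right-hand side up to multiples of $1/4$, with errors of at most $1/2$. This only relaxes the inequality. Since $k\leq w_k^\pp$, a solution of the relaxed version still satisfies
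\[
\sum_\pi|\pi|^\pp\,x_{k,\pi}\leq(t_kw_k)^\pp+\frac{k+1}{2}\leq(t_k^\pp+1)w_k^\pp\leq((t_k+1)w_k)^\pp .
\]
Thus, for each objective, the rounded loads of scenario $k$ in any solution have cost at most $(t_k+1)w_k$.

The algorithm solves the program for every choice of targets. Each feasible program yields a reduced partition $\B$, and the algorithm adds $\B^+$ to a list of candidates.

\begin{lemma}\label{candidate}
Some candidate $\B^+$ satisfies $V(\B^+)\leq V(\OO)+34Q$.
\end{lemma}
\begin{proof}
For $k\in K$, let $W^k$ be the rounded load vector given by Lemma \ref{pieces}, and let $t_k=\lceil c(W^k)/w_k\rceil$. These targets lie in the allowed range, and their program is feasible by that lemma. Let $\B$ come from any solution of this program. Write $\varphi_k=v_k(\R)/w_k$ for $k\geq k_0$. We consider three kinds of scenarios.

\medskip\noindent{\em Scenarios in $K$.}
By Lemma \ref{pieces} and (C1), we have $t_k\leq\varphi_k+18$. The rounded loads of the solution have cost at most $(t_k+1)w_k$, and the true loads are within $6$ of them by (\ref{rounding}). Hence
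\begin{equation}\label{selected}
v_k(\B)\leq(t_k+7)w_k\leq(\varphi_k+25)w_k\qquad(k\in K).
\end{equation}

\medskip\noindent{\em Other scenarios $k\geq k_0$.}
For a norm objective, $v_k$ is non-increasing in $k$, because a machine can be left idle. As $w_k$ is non-decreasing, $\varphi_k$ is non-increasing, and it lies in $[0,4N]$ by Lemma \ref{huge}. For the Santa Claus problem, $v_k$ is non-decreasing in $k$, because uniting two machines does not lower the smallest load. So $\varphi_k$ is non-decreasing, and it lies in $[-4N,0]$.

Let $a<k<b$, where $a$ and $b$ are consecutive in $K$. By (\ref{selected}), a norm objective has
\[
v_k(\B)\leq v_a(\B)\leq(\varphi_a+25)w_a\leq(\varphi_a+25)w_k ,
\]
and the Santa Claus problem has $v_k(\B)\leq v_b(\B)\leq\varphi_b+25$. In both cases $\varphi_k$ lies between $\varphi_a$ and $\varphi_b$, so
\[
v_k(\B)\leq v_k(\R)+(25+e_k)w_k,\qquad\mbox{where } e_k=|\varphi_a-\varphi_b| .
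\]
By (\ref{selected}), the same bound holds for $k\in K$ with $e_k=0$. Now (\ref{lift}), (C3) and Lemma \ref{huge} give
\[
V_k(\B^+)\leq g(v_k(\R))+(25+e_k)w_k\leq V_k(\OO)+(25+e_k)w_k\qquad(k\geq k_0).
\]
The differences $|\varphi_a-\varphi_b|$ telescope to at most $4N$, and each is charged to scenarios of total weight below $1/N$. Therefore $\sum_{k\geq k_0}\mu_ke_k\leq4$.

\medskip\noindent{\em Scenarios $k<k_0$.}
Every bag of $\B^+$ is a single huge job or has size at most $5N$. Corollary \ref{smallbags}, applied to the best schedule of $\OO$, gives $V_k(\B^+)\leq V_k(\OO)+5Nw_k$. These scenarios have total weight at most $1/N$.

\medskip
Multiplying by $q_k$, using $q_kw_k=Q\mu_k$, and summing, we obtain $V(\B^+)-V(\OO)\leq(25+4+5)Q$.
\end{proof}

\paragraph{Completing the scheme.}
For every candidate and every scenario, we schedule the bags by (F1). We evaluate the expected objective value of each resulting solution, to within a factor of $1+\eps$ when $\pp$ is finite, and return the best one.

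\begin{theorem}\label{main}
The makespan problem, the Santa Claus problem, and the $\ell_\pp$ problem for every fixed $\pp>1$ each have an EPTAS.
\end{theorem}
\begin{proof}
By Lemma \ref{candidate} and (\ref{unit}), some candidate has optimal schedules whose expected objective value is within $204\eps\cdot\opt$ of $\opt$. Scheduling by (F1) and evaluating lose at most a further factor of $(1+\eps)^2$. The approximation ratio is thus $1+O(\eps)$.

There are at most $(5N+1)^{N+2}$ choices of targets. Since $|D|=5N^3$, each program has $O(N^4)$ constraints and $2^{O(N^3)}$ variables. For finite $\pp$, multiply each inequality by $4$ and add a slack variable. For fixed $\pp$, the coefficients are then integers of absolute value $N^{O(1)}$, and the right-hand sides are integers of value at most $N^{O(1)}n$. By (F2), each program is solved in time $2^{O(N^4\log N)}n$.

As $N\leq16\cdot4^{1/\eps}$, the list is built with $2^{2^{O(1/\eps)}}\cdot\mathrm{poly}(n)$ arithmetic operations on numbers of polynomial length. Its length is bounded by a function of $\eps$, and each candidate needs $m<n$ calls to (F1).
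\end{proof}

\begin{thebibliography}{99}

\bibitem{AAWY}
N.~Alon, Y.~Azar, G.~J. Woeginger, and T.~Yadid.
Approximation schemes for scheduling on parallel machines.
{\em Journal of Scheduling}, 1(1):55--66, 1998.

\bibitem{BEKSW}
M.~Buchem, F.~Eberle, H.~K. Kasuya Rosado, K.~Schewior, and A.~Wiese.
Scheduling on a stochastic number of machines.
In {\em Proc.\ APPROX/RANDOM 2024}, LIPIcs 317, pages 14:1--14:15, 2024. arXiv:2407.15737.

\bibitem{BMW}
M.~Buchem, N.~Megow, and M.~Weber.
Speed-robust scheduling for total completion time.
arXiv:2611.20795, 2026.

\bibitem{Eberle}
F.~Eberle, R.~Hoeksma, N.~Megow, L.~N\"olke, K.~Schewior, and B.~Simon.
Speed-robust scheduling: sand, bricks, and rocks.
{\em Mathematical Programming}, 197:1009--1048, 2023.

\bibitem{EW}
F.~Eisenbrand and R.~Weismantel.
Proximity results and faster algorithms for integer programming using the Steinitz lemma.
{\em ACM Transactions on Algorithms}, 16(1), 2020. arXiv:1707.00481.

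\bibitem{EL}
L.~Epstein and A.~Levin.
Efficient approximation schemes for scheduling on a stochastic number of machines.
In {\em Proc.\ STACS 2025}, LIPIcs 327, article 31, 2025. Full version: arXiv:2409.10155.

\bibitem{FL}
W.~Fernandez de la Vega and G.~S. Lueker.
Bin packing can be solved within $1+\eps$ in linear time.
{\em Combinatorica}, 1(4):349--355, 1981.

\bibitem{Graham}
R.~L. Graham.
Bounds on multiprocessing timing anomalies.
{\em SIAM Journal on Applied Mathematics}, 17(2):416--429, 1969.

\bibitem{HM}
D.~S. Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and VLSI.
{\em Journal of the ACM}, 32(1):130--136, 1985.

\bibitem{HS}
D.~S. Hochbaum and D.~B. Shmoys.
Using dual approximation algorithms for scheduling problems: theoretical and practical results.
{\em Journal of the ACM}, 34(1):144--162, 1987.

\bibitem{SZ}
C.~Stein and M.~Zhong.
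Scheduling when you do not know the number of machines.
{\em ACM Transactions on Algorithms}, 16(1), 2020.

\bibitem{Woeginger}
G.~J. Woeginger.
A polynomial-time approximation scheme for maximizing the minimum machine completion time.
{\em Operations Research Letters}, 20(4):149--154, 1997.

\end{thebibliography}

\end{document}
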